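# Crest–trough asymmetry of unidirectional random waves in shallow water (the Korteweg–de Vries model)

Claude

*Autonomous unpublished manuscript*

**Abstract:**

The long-time statistics of periodic waves in the Korteweg–de Vries equation are studied analytically, with no restriction on the amplitude or the period. It is proved that on every invariant torus the troughs are strictly sub-Gaussian with the true variance. The probability that the surface lies below the level $-A$ is therefore less than the Rayleigh value $\exp(-A^2/2\sigma^2)$. Every exponential moment of the elevation is larger on the crest side than on the trough side. The time-averaged skewness of every solution obeys an explicit positive lower bound that depends only on the Ursell parameter. This bound is cubic for weak waves, and the cubic power is optimal.

## I. INTRODUCTION

Waves in shallow water have sharp crests and flat troughs. For a cnoidal wave this is visible in the exact solution. For an irregular sea it is a statistical statement, and it has been supported mainly by computation. Kokorina and Pelinovsky [1] integrated the Korteweg–de Vries (KdV) equation with random-phase data. The field settled into a non-Gaussian state, the skewness was positive in every run, and the troughs fell below the Rayleigh curve. Further simulations of random waves and soliton gases are reported in Refs. 2, 3. On the analytical side, Flaschka, Forest and McLaughlin [4] wrote phase averages of finite-gap solutions as determinants, and El [5] found the first two moments of a soliton gas. Congy and El [6] obtained the amplitude distribution of semiclassical turbulence in the focusing nonlinear Schrödinger equation. Berforini D'Aquino and Grande [7] proved that small random KdV waves keep the Gaussian large-deviation exponent for all polynomial times; the asymmetry is not seen at that accuracy. Korotyaev and Kuksin [8] proved that the nonlinear part $V$ of the KdV Hamiltonian is convex in the actions. Combined with identity (3) below, their theorem implies that the averaged third moment is non-negative. It does not give a bound in terms of the Ursell parameter, or control of the distribution.

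Our aim is to prove the asymmetry observed in Ref. 1 at arbitrary nonlinearity, for all exponential moments, and to measure it by the Ursell parameter. We open the spectral gaps one at a time, using the known isoperiodic deformations [9, 10] of the Marchenko–Ostrovskii comb [11]. The main step is an exact formula for the change of the cumulant generating function under this deformation. It comes from a Riemann bilinear relation with an exponential weight (compare Ref. 12), which is proved here. To our knowledge, Theorems 1 and 2 are new.

## II. BASIC EQUATION

Let $\eta$ be the elevation over depth $d$, and $c$ the long-wave speed. With $u=3\eta/(2d^3)$ and time multiplied by $cd^2/6$, the KdV equation becomes

$$u_t+6uu_x+u_{xxx}=0. \tag{1}$$

The initial profile $u_0$ is smooth, $L$-periodic, of zero mean and not identically zero. A bar denotes the average over $x$. The variance $\sigma^2=\overline{u^2}$ and the Hamiltonian $H=\overline{u_x^2/2-u^3}$ are conserved. We define the Ursell parameter through these invariants:

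$$\mathcal U=\sigma^3/H\quad(H>0),\qquad \mathcal U=\infty\quad(H\le0). \tag{2}$$

For weak narrow-band waves with wave number $\kappa$ and significant amplitude $A_s$, this is $3/2$ times the parameter $A_s/(\kappa^2d^3)$ of Ref. 1.

We use the Birkhoff coordinates $\sqrt{2I_n}(\cos\theta_n,\sin\theta_n)$ of Ref. 13. They define a real-analytic symplectomorphism from each Sobolev space of zero-mean functions, of integer order at least one, onto a weighted $\ell^2$ space. The Hamiltonian depends only on the actions. The angles rotate with frequencies $\omega_n=\partial H/\partial I_n$, which are analytic in $u$. At $I=0$ the matrix $\partial\omega_n/\partial I_m$ is a non-zero multiple of the identity. A set $I=\mathrm{const}$ is a compact torus on which the spectrum of $-\partial_x^2-u$ is fixed, and $I_n=0$ exactly when the $n$-th gap is closed.

Let $\langle\cdot\rangle$ be the average over the torus of $u_0$ with independent uniform angles. The resulting law of $u(x)$ does not depend on $x$. Put

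$$K(s)=\ln\langle e^{su}\rangle,\qquad m_3=\langle u^3\rangle/\sigma^3 .$$

The following proposition, whose arguments are standard, relates these averages to the dynamics.

**Proposition.** *(a) For every $u_0$,*

$$\lim_{T\to\infty}\frac1T\int_0^T\overline{u^3}\,dt=\langle u^3\rangle=2\Big(H-\sum_n I_n\omega_n\Big). \tag{3}$$

*(b) Let $u_0$ be a smooth stationary Gaussian field in which every non-zero Fourier mode has positive variance. Almost surely, the time average of $f(u(x,t))$ equals $\langle f(u)\rangle$ for every continuous $f$.*

*Proof.* (a) Take the radial primitive of the symplectic form in the variable $u$, and the radial primitive in the Birkhoff coordinates. Their difference is closed, so it equals $dS$ for an analytic function $S$. On the KdV vector field the two primitives take, up to a common sign, the values $\frac12dH(u)[u]=H-\frac12\overline{u^3}$ and $\sum I_n\omega_n$. Hence

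$$\overline{u^3}-2\Big(H-\sum I_n\omega_n\Big)=\pm2\,dS/dt .$$

Since $S$ is bounded on the torus, averaging in time or over the torus gives (3).

(b) A non-trivial finite integer combination of the $\omega_n$ is a non-zero analytic function of $u_0$. Fix all modes above the $N$-th. As a function of the first $N$ modes, the combination vanishes either on a null set or identically. The events of identical vanishing decrease with $N$. Their intersection is empty, because trigonometric polynomials are dense. Thus the frequencies are almost surely rationally independent, and Weyl's equidistribution theorem applies. ∎

By Fubini's theorem, (b) also holds for random phases with fixed Fourier amplitudes, for almost every amplitude sequence. We can now state the results.

**Theorem 1.** *On every torus and for all $s>0$,*

$$K'(-s)+\sigma^2s>0,\qquad K(s)-K(-s)>0. \tag{4}$$

*In particular, for all $s,A>0$,*

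$$\langle e^{-su}\rangle<e^{\sigma^2s^2/2},\qquad \mathrm{Prob}(u\le-A)<e^{-A^2/2\sigma^2}. \tag{5}$$

The constant $\sigma^2$ in the first inequality of (5) cannot be reduced, since $K''(0)=\sigma^2$. In a random-phase ensemble all realizations share the same $\sigma$, so (5) passes to the ensemble average.

**Theorem 2.** *On every torus $m_3>0$, and*

$$m_3\Big(m_3+\frac{4}{9\,\mathcal U}\Big)^3\ge\Big(\frac4{27}\Big)^4. \tag{6}$$

*There are tori with arbitrarily small $\mathcal U$ for which $m_3\le384\,\mathcal U^3$.*

## III. SPECTRAL ANALYSIS

Consider first a torus with finitely many open gaps $G_j=(E_{2j-1},E_{2j})$, $j=1,\dots,g$. Let $E_0$ be the bottom of the spectrum and $G_0=(-\infty,E_0)$. Put $R(\lambda)=\prod_{i=0}^{2g}(\lambda-E_i)$ and $y=\sqrt R$, with cuts along all $G_j$ and $y>0$ for $\lambda>E_{2g}$. Note that $R<0$ on the gaps.

Each finite gap carries one Dirichlet eigenvalue $\mu_j$. The trace formula and the joint density of the $\mu_j$ are [4]

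$$u=2\sum_j\mu_j-\sum_iE_i,\qquad \mathrm{const}\cdot\prod_{i<j}(\mu_j-\mu_i)\prod_j|R(\mu_j)|^{-1/2}. \tag{7}$$

These formulas make sense for any $E_0<\dots<E_{2g}$, which gives a meaning to derivatives in $E_i$.

The *$s$-periods* of a rational function $F$ are the integrals of $Fe^{2s\lambda}/y$ over loops around $G_1,\dots,G_g$. A non-zero real polynomial with zero $s$-periods changes sign in each of these gaps. Hence there is none of degree less than $g$, and there is exactly one monic polynomial

$$P_s=\lambda^g+\ell(s)\lambda^{g-1}+\dots$$

with zero $s$-periods. It equals $\langle e^{su}\prod_j(\lambda-\mu_j)\rangle/\langle e^{su}\rangle$, because each period of this expression is the integral of an antisymmetric function. Let $Z(s)$ be the determinant of the $s$-periods of $1,\lambda,\dots,\lambda^{g-1}$. Then (7) gives

$$K(s)=\ln\frac{Z(s)}{Z(0)}-s\sum_iE_i,\qquad K'(s)=-2\ell(s)-\sum_iE_i. \tag{8}$$

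For $s>0$ we also need the monic polynomial $P_s^*$ of degree $g+1$ with zero $s$-periods and $\int_{G_0}P^*_se^{2s\lambda}|R|^{-1/2}d\lambda=0$. It exists by the same argument, and it has one root in each of $G_0,\dots,G_g$.

Let $\lambda_j\in G_j$ be the roots of $P_0$. The quasimomentum

$$p(\lambda)=k+iv=\int_{E_0}^\lambda\frac{P_0\,d\lambda}{2y}$$

maps the upper half-plane conformally onto the first quadrant with vertical slits $[k_j,k_j+ih_j]$. Here $0<k_1<\dots<k_g$ are multiples of $\pi/L$, and we put $k_0=0$. On the bands $v=0$. On $G_j$ we have $k=k_j$, and for $j\ge1$ the function $v$ attains its maximum $h_j$ at $\lambda_j$.

Every such comb corresponds to exactly one zero-mean torus [11]. The $E_i$ depend continuously on the heights. As a height tends to zero its gap shrinks to a point, and the law (7) tends to the law for the remaining gaps.

The action of $G_j$ is a fixed multiple of $\int_{G_j}v\,d\lambda$. Moreover [8], $p^2=\lambda-\sigma^2/(4\lambda)+O(\lambda^{-2})$ and

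$$\sigma^2=\frac8\pi\int kv\,d\lambda,\qquad H+V=\frac{16}\pi\int k^3v\,d\lambda,\qquad V:=\frac{16}\pi\int kv^3\,d\lambda. \tag{9}$$

The deformation is generated by the vector field

$$D_j=\sum_i\frac1{4(E_i-\lambda_j)}\frac{\partial}{\partial E_i},\qquad\text{for which}\qquad D_jp=-\frac{p'}{4(\lambda-\lambda_j)}. \tag{10}$$

This is the Loewner equation for one slit. To check it, note that the difference of its two sides is bounded at the $E_i$ and is regular at $\lambda_j$. The derivative of this difference has zero periods and is $O(\lambda^{-3/2})$. It is therefore a polynomial of degree less than $g$ divided by $y$, and so it is zero. The difference itself vanishes at infinity.

By (10), $D_j$ preserves the zero mean, all $k_n$, and all $h_n$ with $n\ne j$. Also

$$D_jh_j=-v''(\lambda_j)/4>0,\qquad D_j\sigma^2=1.$$

Thus every finite-gap torus is reached from $u=0$ by raising its slits one after another along the fields $D_j$.

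### A. Influence of nonlinearity on troughs and crests

The first lemma is an analogue of Markov's theorem on the motion of the zeros of orthogonal polynomials.

**Lemma 1.** *For $s>0$ and $j\ge1$, the products $P_s(\lambda_j)P_{-s}(\lambda_j)$ and $P_s^*(\lambda_j)P_{-s}(\lambda_j)$ are negative.*

*Proof.* Let $\rho$ be positive and strictly increasing on $[E_0,E_{2g}]$. For $\nu\in\prod_j[\lambda_j,E_{2j}]$, let $M_j(\nu)$ be the mean of $\lambda$ over $G_j$ with weight $\rho|R|^{-1/2}\prod_{n\ne j}|\lambda-\nu_n|$. The point $\lambda_j$ is the corresponding mean for $\rho=1$ and $\nu_n=\lambda_n$. The ratio of the two weights is

$$\rho(\lambda)\prod_{n\ne j}\frac{\lambda-\nu_n}{\lambda-\lambda_n},$$

which strictly increases on $G_j$. Hence $M_j(\nu)>\lambda_j$.

By Brouwer's theorem, $M$ has a fixed point $\nu$, and $\nu_j>\lambda_j$ for all $j$. The polynomial $\prod_n(\lambda-\nu_n)$ is the unique monic polynomial of degree $g$ whose integrals against $\rho|R|^{-1/2}$ vanish on all finite gaps. At $\lambda_j$ it has the sign of $-P_0'(\lambda_j)$. For decreasing $\rho$ the same argument gives the opposite sign.

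Take $\rho=e^{\pm2s\lambda}$ for $P_{\pm s}$. For $P_s^*$, divide out its root $\nu_0\in G_0$ and take $\rho=(\lambda-\nu_0)e^{2s\lambda}$. ∎

**Lemma 2.** *Let $s>0$, let $E$ be any of the $E_i$, and let $r=R'(E)$. Then*

$$\partial_EK'(-s)=-\frac{4s}{r}P_s^*(E)P_{-s}(E),\qquad \partial_E[K(s)-K(-s)]=-\frac{2s}{r}P_s(E)P_{-s}(E). \tag{11}$$

*Proof.* Let $F$ and $\tilde F$ be rational functions whose only possible finite pole is a simple one at $E$. Write $F=f_{-1}/(\lambda-E)+f_0+\dots$, and likewise for $\tilde F$. Suppose that $F$ has zero $s$-periods, that $\tilde F$ has zero $(-s)$-periods, and that $F\tilde F=O(\lambda^{2g})$. We claim that

$$[F,\tilde F]:=\frac2r\big(f_{-1}\tilde f_0-f_0\tilde f_{-1}-4sf_{-1}\tilde f_{-1}\big)+\frac1{2s}\lim_{\lambda\to\infty}\frac{\lambda F\tilde F}{R}=\alpha(F)\,\beta(\tilde F). \tag{12}$$

Here $\alpha(F)$ is the integral of $Fe^{2s\lambda}/y$ over a loop around $G_0$, and $\beta(\tilde F)$ does not depend on $F$.

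The function

$$\Phi(\lambda)=-\int_\lambda^{+\infty}\tilde Fe^{-2s\mu}\,\frac{d\mu}{y}$$

is single-valued in the cut plane, because the periods vanish. Integration along horizontal rays, with a detour around the $E_i$ where needed, gives $\Phi\sim-\tilde Fe^{-2s\lambda}/(2sy)$ uniformly as $\lambda\to\infty$.

Near the closure of each $G_j$, $j\ge0$, the integrand has an odd primitive on the two-sheeted cover. Hence $\Phi=C_j+y\Psi$ there, where $C_j$ is a constant and $\Psi$ is single-valued. The function $\Psi$ solves $R\Psi'+\frac12R'\Psi=\tilde Fe^{-2s\lambda}$. It is regular except at $E$, where the equation gives

$$\Psi=\frac2re^{-2sE}\Big(-\frac{\tilde f_{-1}}{\lambda-E}+\tilde f_0-2s\tilde f_{-1}+\dots\Big).$$

Apply Cauchy's theorem to $F\Phi e^{2s\lambda}/y$ in the cut plane. A large circle contributes $-2\pi i$ times the second term of $[F,\tilde F]$. This must equal the contribution of the loops around the cuts, which is

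$$2\pi i\,\mathrm{Res}_E(F\Psi e^{2s\lambda})+C_0\,\alpha(F),$$

since $C_1,\dots,C_g$ multiply zero periods. The residue is the first term of $[F,\tilde F]$. This proves (12), with $\beta=-C_0/2\pi i$.

For the first formula in (11), take $F=P_s^*$ and

$$\tilde F=y\,\partial_E(P_{-s}/y)=\partial_EP_{-s}+\frac{P_{-s}}{2(\lambda-E)}.$$

Since $\alpha(P_s^*)=0$, (12) gives $\frac12+\partial_E\ell(-s)=2sP^*_s(E)P_{-s}(E)/r$. Now use (8).

For the second formula, choose the polynomial $T_s$ of degree less than $g$ so that $F_s=(\lambda-E)^{-1}-T_s$ has zero $s$-periods. If $f$ is a fixed polynomial of degree less than $g$, then $y\,\partial_E(f/y)=f/[2(\lambda-E)]$ has the same $s$-periods as

$$\frac12\Big[\frac{f(\lambda)-f(E)}{\lambda-E}+f(E)T_s(\lambda)\Big].$$

The trace of this linear map of $f$ is $T_s(E)/2$. Hence $\partial_E\ln Z(s)=T_s(E)/2$. By the definition in (12),

$$[F_s,F_{-s}]=\frac2r\big(T_s(E)-T_{-s}(E)-4s\big),\qquad [F_s,P_{-s}]=\frac{2P_{-s}(E)}r,$$

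$$[P_s,F_{-s}]=-\frac{2P_s(E)}r,\qquad [P_s,P_{-s}]=\frac1{2s}.$$

By (12), this $2\times2$ matrix has rank at most one. Its zero determinant gives

$$T_s(E)-T_{-s}(E)=4s-\frac{4s}{r}P_s(E)P_{-s}(E),$$

and (8) completes the proof. ∎

*Proof of Theorem 1.* For a polynomial $N=n\lambda^{2g+1}+\dots$, partial fractions give

$$\sum_i\frac{N(E_i)}{R'(E_i)(E_i-\lambda_j)}=n-\frac{N(\lambda_j)}{R(\lambda_j)}.$$

Apply this to (11) with $N=P^*_sP_{-s}$ and with $N=P_sP_{-s}$. Using $D_j\sigma^2=1$, we obtain

$$D_j\big[K'(-s)+\sigma^2s\big]=s\,\frac{P^*_s(\lambda_j)P_{-s}(\lambda_j)}{R(\lambda_j)}, \tag{13}$$

$$D_j\big[K(s)-K(-s)\big]=\frac s2\,\frac{P_s(\lambda_j)P_{-s}(\lambda_j)}{R(\lambda_j)}. \tag{14}$$

Both right-hand sides are positive, by Lemma 1 and $R(\lambda_j)<0$. The two expressions in (4) therefore increase strictly with every height. They vanish for $u=0$, so they are positive on finite-gap tori.

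For a general torus, set the actions above the $N$-th to zero. As $N\to\infty$, the profiles converge in the Sobolev norm of order one, uniformly in the angles. Hence $K$, $K'$, $\sigma$, $H$ and $\langle u^3\rangle$ converge. Each height also converges, by continuity of the Hill discriminant. Choose an open gap of the limiting torus, of height $h$. For large $N$, monotonicity bounds both expressions in (4) from below by their values for that single slit with height $h/2$. The inequalities thus remain strict in the limit.

Integrating the first inequality in (4) gives $K(-s)<\sigma^2s^2/2$. Markov's inequality with $s=A/\sigma^2$ then gives the probability bound in (5). ∎

### B. Influence of the Ursell parameter on skewness

We return to finite-gap tori. The polynomial $Q=\lambda P_0+\frac12\partial_sP_s|_{s=0}$ has zero $0$-periods. Put

$$q(\lambda)=\int_{E_0}^\lambda\frac{3Q\,d\lambda}{2y}.$$

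Then $q$ is real on the bands, $q'$ is imaginary on the gaps, and $q'=3\lambda p'+O(\lambda^{-3/2})$. Since $P_{\pm s}(\lambda_j)=\pm2sQ(\lambda_j)+O(s^2)$, the terms of order $s^3$ in (14) give

$$D_j\langle u^3\rangle=\frac{6Q(\lambda_j)^2}{|R(\lambda_j)|}=\frac83|q'(\lambda_j)|^2. \tag{15}$$

**Lemma 3.** $\operatorname{Im}q'(\lambda_j)\ge h_j$.

*Proof.* In the closed upper half-plane consider

$$w=\operatorname{Im}\big[q-(\lambda+\gamma)p+k_j\lambda\big],$$

with real $\gamma$ chosen so that $w(\lambda_j)=0$. This function is harmonic and vanishes on the bands. Its upward derivative equals $k_j-k_n$ on $G_n$ for $n\ge0$, and it equals $k_j+O(|\lambda|^{-1/2})$ at infinity. Its derivative along the axis at $\lambda_j$ is $\operatorname{Im}q'(\lambda_j)-h_j$.

Suppose that this last number is negative. Let $\Omega_+$ be the component of $\{w>0\}$ just to the left of $\lambda_j$. Let $\Omega_-$ be the component of $\{w<0\}$ just to the right.

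We claim that $\Omega_-$ meets some $G_n$ with $n<j$. If $\Omega_-$ is unbounded, it contains points with arbitrarily large $|\operatorname{Re}\lambda|$, because $w>0$ high up in any vertical strip. The vertical segment below such a point stays in $\Omega_-$. It cannot end on the last band, so it ends on $G_0$. If $\Omega_-$ is bounded, $w$ attains a negative minimum over it at a point of some $G_n$. Hopf's lemma gives $k_j-k_n>0$ there, so $n<j$. This proves the claim.

An arc in $\Omega_-$ therefore joins a point just to the right of $\lambda_j$ to a point of some $G_n$ with $n<j$. Together with the real axis, this arc encloses $\Omega_+$. Hence $w$ attains a positive maximum over $\Omega_+$ at a point of some $G_m$ with $m\le j$. Hopf's lemma gives $k_j-k_m<0$, a contradiction. ∎

**Lemma 4.** $D_jV\le6h_j^2$.

*Proof.* Put $\chi=v^3-3h_j^2v+2h_j^3=(v-h_j)^2(v+2h_j)\ge0$. Equations (9), (10) and an integration by parts give

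$$D_jV-6h_j^2D_j\sigma^2=-\frac4\pi\int_{E_0}^\infty\frac{k\chi'\,d\lambda}{\lambda-\lambda_j}=\frac4\pi\int_{E_0}^\infty\frac{k'\chi\,d\lambda}{\lambda-\lambda_j}-\frac4\pi\int_{E_0}^\infty\frac{k\chi\,d\lambda}{(\lambda-\lambda_j)^2}.$$

The function $k'$ is supported on the bands, where $\chi=2h_j^3$. By Cauchy's formula, $\int k'd\lambda/(\lambda-\lambda_j)=i\pi p'(\lambda_j)=0$. Only the last term remains, and it is non-positive. ∎

By (15) and Lemmas 3 and 4, $D_j(\langle u^3\rangle-\frac49V)\ge0$. Raising the slits from zero, we conclude that

$$\langle u^3\rangle\ge\tfrac49V. \tag{16}$$

It remains to bound $V$ from below independently of $L$.

**Lemma 5.** *With $H_+=\max(H,0)$, one has $V(V+H_+)^3\ge\sigma^{12}/81$.*

*Proof.* For $a,b>0$, let $\mathcal E$ be the quarter ellipse $k^2/a^2+v^2/b^2\le1$. Outside it write

$$p=\tfrac12\big[(a+b)\zeta+(a-b)/\zeta\big],\qquad|\zeta|>1.$$

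Define $\varphi=kv$ on $\mathcal E$, and $\varphi=\frac12ab\operatorname{Im}(-\zeta^{-2})$ in the rest of the quadrant. This function is continuous, harmonic off the arc, and satisfies $0\le\varphi\le kv$. It touches the harmonic function $kv$ on the arc, so it is superharmonic.

Consequently $\varphi(p(\lambda))$ is at least the Poisson integral of its boundary values. At $\lambda=iY$ with $Y\to\infty$, it is asymptotic to $ab(a+b)^2/(8Y)$. Hence

$$\frac8\pi\int_{p(\lambda)\in\mathcal E}kv\,d\lambda\le J:=ab(a+b)^2. \tag{17}$$

Now take $a^2=(H+V)/\sigma^2$ and $b^2=V/\sigma^2$. By (9), the variable $k^2/a^2+v^2/b^2$ has mean $1$ under the probability measure $8kv\,d\lambda/(\pi\sigma^2)$. Apply (17) with both semi-axes multiplied by $\sqrt\tau$. It shows that this variable is at most $\tau$ with probability at most $\tau^2J/\sigma^2$. Therefore

$$1\ge\int_0^\infty\big(1-\tau^2J/\sigma^2\big)_+d\tau=\frac{2\sigma}{3\sqrt J}.$$

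So $\sigma^2\le\frac94J\le9b\max(a,b)^3$. Squaring gives the lemma. ∎

*Proof of Theorem 2.* For finite-gap tori, (16) and Lemma 5 give $m_3>0$ and (6). The approximation used in Sec. III.A gives $m_3\ge0$ and (6) on all tori, and hence $m_3>0$.

For the last assertion we need an upper bound. Write

$$Q/P_0=\lambda-\sum_j\frac{c_j}{\lambda-\lambda_j}.$$

Then $\operatorname{Im}q'(\lambda_j)=-3c_jv''(\lambda_j)$, so $c_j>0$ by Lemma 3. By (10), the field $X=\sum_j4c_jD_j$ satisfies $Xp=q'/3-\lambda p'$. Integration over a gap gives $X\int_{G_n}v\,d\lambda=\int_{G_n}v\,d\lambda$, that is, $X=\sum I_n\partial/\partial I_n$.

Both $\sigma^2$ and $H+V$ are linear in the actions. In particular, $\sum4c_j=X\sigma^2=\sigma^2$. Identity (3) and Lemma 4 now yield

$$\langle u^3\rangle=2(XV-V)\le12\,\sigma^2\max_jh_j^2. \tag{18}$$

Place a slit of height $\delta$ at every point $k=\pi n/L\le1$. By the expansion of $p^2$, the number $\sigma^2/4$ is the half-plane capacity of the image of the slits under $p\mapsto p^2$. This capacity is monotone under inclusion, and it is continuous under Carathéodory convergence of uniformly bounded hulls [14]. For the quarter ellipse $\mathcal E$, the map $\zeta$ gives the value $J/4$.

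As $L\to\infty$, the slits fill the rectangle $[0,1]\times[0,\delta]$, which contains the quarter ellipse with semi-axes $1$ and $\delta$. Thus $\sigma^2\ge\delta/2$ for large $L$. By (9), $H\le2\sigma^2$, so $\mathcal U\ge\sigma/2$. Then (18) gives

$$m_3\le12\delta^2/\sigma\le48\sigma^3\le384\,\mathcal U^3.$$

Finally, the rectangle lies in the quarter ellipse with semi-axes $\sqrt2$ and $\sqrt2\,\delta$, so $\sigma\to0$ as $\delta\to0$. Hence $m_3\to0$, and (6) forces $\mathcal U\to0$. ∎

## IV. CONCLUSION

The crest–trough asymmetry of periodic KdV waves holds on every invariant torus, at any level of nonlinearity. The probability of finding the surface below $-A$ is less than $\exp(-2A^2/A_s^2)$, where $A_s$ is twice the standard deviation of the elevation. This is the Rayleigh expression used in Ref. 1. Crests behave in the opposite way at small $s$: since $m_3>0$, one has $K(s)>\sigma^2s^2/2$ there. Formulas (13)–(15) show that the trough deficit, the excess of crests over troughs, and the third moment all grow with the height of each nonlinear mode.

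As a function of the Ursell parameter, the time-averaged skewness of every solution is at least $4/27$ when $H\le0$. For weak waves it is at least $(4/729+o(1))\,\mathcal U^3$, uniformly in the period. No lower power of $\mathcal U$ is possible, so the linear dependence familiar from a single Stokes wave does not extend to all spectra.

The results have the following limits. They concern the elevation at a point, rather than the histogram of individual wave amplitudes. Theorem 1 describes time averages when the frequencies are non-resonant, as they are in the ensembles of Sec. II; Theorem 2 needs no such condition. The numerical constants in Theorem 2 are not claimed to be optimal. The kurtosis and the spectral slope measured in Ref. 1 are not treated here.
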